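\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{A Short Proof of the Capacity of $T$-Private Information Retrieval\\ with Private Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit $T$-private information retrieval with private side information (TPIR-PSI). A user who holds $M$ of $K$ messages retrieves one more from $N$ replicated databases, and no $T$ databases may learn anything about which messages are held or wanted. Chen, Wang and Jafar showed that the capacity is $\left(1+\frac{T}{N}+\cdots+\left(\frac{T}{N}\right)^{K-M-1}\right)^{-1}$. Their proof builds on the layered scheme of Sun and Jafar for colluding databases. We give a short, self-contained proof for all parameters that uses no earlier retrieval scheme. The symbols are placed on the grid $\{1,\dots,N\}^K$, and every undesired message is encoded along the lines in the direction of the desired index. Decoding then reduces to one projection, privacy to the fact that each line meets each database once, and the rate to the volume of a box.
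\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{Chor} asks how a user can obtain one of $K$ messages from $N$ replicated databases without disclosing which one. Its capacity is the largest number of desired bits per downloaded bit when the messages are long. Write $\Psi(A,B)=(1+A+\cdots+A^{B-1})^{-1}$. Sun and Jafar found the capacity to be $\Psi(1/N,K)$ without collusion \cite{SJ}, and $\Psi(T/N,K)$ when any $T$ databases may collude (TPIR) \cite{SJT}. Kadhe et al.\ \cite{Kadhe} gave the user $M$ messages whose identities must also stay private, and obtained the capacity $1/(K-M)$ for one database. Chen, Wang and Jafar \cite{CWJ} settled the general problem, TPIR-PSI, by showing that its capacity is $\Psi(T/N,K-M)$.

The hard part of this theorem is achievability. The proof in \cite{CWJ} starts from the TPIR scheme of \cite{SJT}, counts the symbols of that scheme which the user already knows, and removes them with a maximum distance separable (MDS) code. A complete proof along these lines must therefore include the construction of \cite{SJT}. There, sums of $1,2,\dots,K$ symbols are built layer by layer, the interference in each layer is matched to sums in the previous one, and MDS codes of layer-dependent lengths enforce the matching.

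Other TPIR schemes are available \cite{ZX,XZ,DE}. The closest to ours is that of Xu and Zhang \cite{XZ}, which needs only one $(N,T)$ MDS code. It still sorts the sums into types. It finds their multiplicities by solving a system of recurrences, separately for $N\ge 2T$ and $N<2T$, and then constructs locator matrices to assign them to databases. Without collusion, Tian, Sun and Chen \cite{TSC} gave a very simple PIR code whose queries are vectors modulo $N$. Erhili and Heidarzadeh \cite{EH} achieved the capacity with private side information without MDS codes, for $T=1$ and $N\geq M+1$, using a carefully chosen nonuniform query distribution.

The contribution of this work is a direct proof of the theorem of \cite{CWJ}, for all $(K,M,N,T)$, with no layers, types or multiplicities. We use all the query vectors of \cite{TSC} at once, as the points of a grid, and run an MDS code along the lines of that grid. We are not aware of an earlier use of this construction against collusion.

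The other ingredients are known. Assigning a vector to a database by its coordinate sum is from \cite{TSC}, and using several dummy zero symbols appears in \cite{ZTSL} for coded storage. Random invertible mixing is from \cite{SJT}. Confining the interference to one $(N,T)$ code is as in \cite{FGHK,XZ}. Compressing the answers with a code that does not depend on the side information is the idea of \cite{CWJ}. The converse is the argument of \cite{SJT,CWJ} in condensed form.

Section~\ref{sec:problem} defines the problem and Section~\ref{sec:result} states the theorem. Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:conclusion} concludes.

{\it Notation:} Random variables are bold. We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$, and $\bm W_S=(\bm W_k)_{k\in S}$. The rows of a matrix $V$ with indices in a set $X$, listed in a fixed public order, form the matrix $V[X,:]$. The field with $q$ elements is $\F_q$.

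\section{Problem Statement}\label{sec:problem}
We use the model of \cite{CWJ}, with $0\le M<K$ and $1\le T\le N$. Each of $N$ databases stores the same independent messages $\bm W_1,\dots,\bm W_K$, each uniform on $L$ bits. The user holds $\bm W_{\bm S}$ and wants $\bm W_{\bm\Theta}$. The pair $(\bm\Theta,\bm S)$ is independent of the messages and uniform over all $(\theta,S)$ with $S\subset[K]$, $|S|=M$ and $\theta\in[K]\setminus S$.

The user forms queries $\bm Q=(\bm Q_1,\dots,\bm Q_N)$. They may depend on the cached messages but not on the others:
\begin{equation}
I\left(\bm\Theta,\bm S,\bm W_{\bm S},\bm Q\,;\,\bm W_{[K]\setminus\bm S}\right)=0.\label{eq:query}
\end{equation}
Database $n$ returns an answer $\bm A_n$, which is a function of $(\bm Q_n,\bm W_{[K]})$. Let $\bm A=(\bm A_1,\dots,\bm A_N)$. The user must decode $\bm W_{\bm\Theta}$ with an error probability that vanishes as $L\to\infty$. By Fano's inequality, this implies
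\begin{equation}
\mbox{[Correctness]}\qquad H\left(\bm W_{\bm\Theta}\mid\bm A,\bm Q,\bm W_{\bm S},\bm\Theta,\bm S\right)=o(L).\label{eq:correct}
\end{equation}
The two indices must be jointly hidden from every set $\cT\subseteq[N]$ of $T$ databases:
\begin{equation}
\mbox{[Privacy]}\qquad I\left(\bm\Theta,\bm S\,;\,\bm Q_\cT,\bm A_\cT,\bm W_{[K]}\right)=0.\label{eq:privacy}
\end{equation}
Let $D$ be the expected total number of downloaded bits. As usual, the answers are uniquely decodable, so $D\ge H(\bm A\mid\bm Q)$. The \emph{rate} of a scheme is $\lim_{L\to\infty}L/D$, and the \emph{capacity} $C_{\text{\tiny TPIR-PSI}}$ is the supremum of the rates of correct and private schemes.

\section{Main Result}\label{sec:result}
We give a new proof of the following theorem, which is Theorem~1 of \cite{CWJ}.

\begin{theorem}\label{thm:main}
For all $0\le M<K$ and $1\le T\le N$,
\begin{equation}
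C_{\text{\tiny TPIR-PSI}}=\left(1+\frac TN+\left(\frac TN\right)^2+\cdots+\left(\frac TN\right)^{K-M-1}\right)^{-1}.\label{eq:capacity}
\end{equation}
\end{theorem}

Three observations concern the scope and meaning of the proof.
\begin{enumerate}
\item The scheme has zero error and a fixed download, and its queries do not use $\bm S$ or $\bm W_{\bm S}$. The converse allows vanishing error and queries that depend on both.
\item No PIR result is assumed. The case $M=0$ therefore also gives a short proof of the TPIR capacity of \cite{SJT}.
\item For $T<N$, the capacity equals $\frac{1-T/N}{1-(T/N)^{K-M}}$, which the proof exhibits as a ratio of volumes. Each message occupies a slab that fills a fraction $1-T/N$ of the grid. The user pays for the union of $K-M$ slabs in different directions and recovers one slab.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Achievability}
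We begin with an example. The general proof does not depend on it.

\subsubsection{Example with $(K,M,N,T)=(3,1,3,2)$}
Suppose the user holds $\bm W_3$ and wants $\bm W_1$. Each message has $9$ symbols. Let $\bm a_i$, $\bm b_i$ and $\bm c_i$ be symbols of $\bm W_1$, $\bm W_2$ and $\bm W_3$ after a secret random change of basis in each message. We fill the grid $[3]^3$ as follows, with message $k$ appearing exactly where $x_k=3$. The point $x$ belongs to the database $n\equiv x_1+x_2+x_3\pmod 3$, shown in brackets.
\[
\begin{array}{|c|rc|rc|rc|}\hline
(x_2,x_3)&\multicolumn{2}{c|}{x_1=1}&\multicolumn{2}{c|}{x_1=2}&\multicolumn{2}{c|}{x_1=3}\\\hline
(1,1)&0&[3]&0&[1]&\bm a_1&[2]\\
(1,2)&0&[1]&0&[2]&\bm a_2&[3]\\
(2,1)&0&[1]&0&[2]&\bm a_3&[3]\\
(2,2)&0&[2]&0&[3]&\bm a_4&[1]\\
(1,3)&\bm c_1&[2]&\bm c_2&[3]&\bm a_5+\bm c_1+\bm c_2&[1]\\
(2,3)&\bm c_3&[3]&\bm c_4&[1]&\bm a_6+\bm c_3+\bm c_4&[2]\\
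(3,1)&\bm b_1&[2]&\bm b_2&[3]&\bm a_7+\bm b_1+\bm b_2&[1]\\
(3,2)&\bm b_3&[3]&\bm b_4&[1]&\bm a_8+\bm b_3+\bm b_4&[2]\\
(3,3)&\bm b_5+\bm c_5&[1]&\bm b_6+\bm c_6&[2]&\bm a_9+\bm b_5+\bm b_6+\bm c_5+\bm c_6&[3]\\\hline
\end{array}
\]
Subtracting the first two entries of a row from the third leaves one $\bm a_i$. Any two databases see six independent linear forms in each message, in positions that do not depend on the demand. Of the nine entries of each database, only five are unknown to the user, so five suitable combinations of the nine suffice. The rate is $9/15=(1+2/3)^{-1}$.

\subsubsection{Arbitrary $(K,M,N,T)$}
If $T=N$, view the messages as elements of $\F_{2^L}$ and fix distinct $\beta_1,\dots,\beta_K$ in this field. As in \cite{Kadhe}, one database returns $\sum_k\beta_k^j\bm W_k$ for $0\le j<K-M$. The user subtracts the cached terms and solves a Vandermonde system. The request is always the same, and the rate is $1/(K-M)$, as required.

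Now let $T<N$ and put $\ell=(N-T)N^{K-1}$. After padding with fewer than $\ell$ zero bits, each message is a column vector in $\F_q^{\ell}$, where $q=2^{\lceil L/\ell\rceil}$. Take $L$ large enough that $q\ge N^K$. Fix a linear $(N,T)$ MDS code over $\F_q$, such as a Reed--Solomon code. Thus any values in any $T$ positions extend to exactly one codeword.

\medskip\noindent{\bf The grid.} Let $\cG=[N]^K$. Give database $n$ the points $\cG_n$, and give message $k$ the slab $\cB_k$, where
\begin{equation}
\cG_n=\{x\in\cG: x_1+\cdots+x_K\equiv n \!\!\pmod N\},\qquad \cB_k=\{x\in\cG:x_k>T\}.
\end{equation}
Note that $|\cB_k|=\ell$. Let $\theta$ be the desired index. A \emph{line} is a set of $N$ points that differ only in the coordinate $x_\theta$. Its \emph{head} consists of its $T$ points with $x_\theta\le T$. Along a line the coordinate sum takes every residue once, while $x_k$ is constant for $k\ne\theta$. Hence:
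\begin{enumerate}
\item[(i)] every line contains exactly one point of each $\cG_n$;
\item[(ii)] for $k\neq\theta$, every line lies either inside or outside $\cB_k$.
\end{enumerate}
Let $E_\theta:\F_q^{\cG}\to\F_q^{\cG}$ be the linear map that, on each line, keeps the $T$ entries of the head and replaces the others so that the line, ordered by $x_\theta$, becomes a codeword. Clearly $E_\theta^2=E_\theta$.

\medskip\noindent{\bf Scheme description.} For each $k$, the user privately and independently draws a matrix $\bm U_k$ with $\ell$ columns and with rows indexed by $\cG$. Its rows outside $\cB_k$ are zero, and $\bm U_k[\cB_k,:]$ is a uniformly random invertible $\ell\times\ell$ matrix. Define
\begin{equation}
\bm V_\theta=\bm U_\theta,\qquad \bm V_k=E_\theta\bm U_k\quad(k\ne\theta),\qquad
\bm Y=\sum_{k=1}^K\bm V_k\bm W_k\in\F_q^{\cG}.\label{eq:scheme}
\end{equation}
By (ii), every $\bm V_k$ is zero outside the rows $\cB_k$. The query to database $n$ is $\bm Q_n=(\bm V_k[\cG_n,:])_{k\in[K]}$, from which it computes the entries $\bm Y_x$ for $x\in\cG_n$. Let
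\begin{equation}
d_n=|\cG_n\cap\cB|,\qquad\text{where}\quad\cB=\bigcup_{k\notin S}\cB_k.
\end{equation}
Permuting the coordinates preserves $\cG_n$ and permutes the slabs. So $d_n$ is the same for all $S$ of size $M$, and is a public constant. With fixed distinct elements $\beta_x\in\F_q$, $x\in\cG$, the answer is
\begin{equation}
\bm A_n=\Big(\sum_{x\in\cG_n}\beta_x^{\,j}\,\bm Y_x\Big)_{0\le j<d_n}.\label{eq:answer}
\end{equation}

\medskip\noindent{\bf Correctness.} An entry $\bm Y_x$ with $x\notin\cB$ involves only cached messages, so the user knows it. After these entries are subtracted, \eqref{eq:answer} is a Vandermonde system of $d_n$ equations in $d_n$ unknowns. The user thus obtains all of $\bm Y$. Now $E_\theta\bm V_k=\bm V_k$ for $k\neq\theta$, because $E_\theta^2=E_\theta$. Also $E_\theta\bm V_\theta=0$, because $\bm U_\theta$ vanishes on every head. Therefore
\begin{equation}
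\bm Y-E_\theta\bm Y=\bm U_\theta\bm W_\theta ,
\end{equation}
which determines $\bm W_\theta$ since $\bm U_\theta[\cB_\theta,:]$ is invertible.

\medskip\noindent{\bf Privacy.} Fix a set $\cT$ of $T$ databases and let $X_k=\cB_k\cap\bigcup_{n\in\cT}\cG_n$. This set does not depend on $(\theta,S)$. Apart from rows that are always zero, these databases receive exactly the matrices $\bm V_k[X_k,:]$, $k\in[K]$.

Each of these matrices has linearly independent rows. For $k=\theta$, they are distinct rows of an invertible matrix. For $k\neq\theta$, by (i) and (ii), $X_k$ consists of $T$ points from each line in $\cB_k$. By the MDS property, the $T$ rows of $\bm V_k$ at these points are an invertible transformation of the $T$ rows of $\bm U_k$ on the head of the same line. The head rows of all these lines are again distinct rows of an invertible matrix, so independence follows.

For any fixed invertible $R$, replacing $\bm U_k$ by $\bm U_kR$ preserves its distribution and turns $\bm V_k$ into $\bm V_kR$. Any two $|X_k|\times\ell$ matrices with independent rows are related by such an $R$. Hence $\bm V_k[X_k,:]$ is uniform over all such matrices, independently for different $k$, whatever the values of $\theta$, $S$ and the messages. So $\bm Q_\cT$ is independent of $(\bm\Theta,\bm S,\bm W_{[K]})$. Since $\bm A_\cT$ is a function of $(\bm Q_\cT,\bm W_{[K]})$, this gives \eqref{eq:privacy}.

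\medskip\noindent{\bf Rate calculation.} The download is $\sum_nd_n=|\cB|$ symbols. The complement of $\cB$ is the box in which $x_k\le T$ for each of the $K-M$ indices $k\notin S$. The rate is therefore
\begin{equation}
\frac{\ell}{|\cB|}=\frac{N^K(1-T/N)}{N^K\left(1-(T/N)^{K-M}\right)},
\end{equation}
which equals \eqref{eq:capacity}.\hfill\QED

\subsection{Converse}
We need a weak form of Han's inequality \cite{Han}, and include its proof.

\begin{lemma}\label{lem:han}
For any $\bm A=(\bm A_1,\dots,\bm A_N)$ and $\bm Z$, some $\cT\subseteq[N]$ of size $T$ satisfies $H(\bm A_\cT\mid\bm Z)\ge\frac TN H(\bm A\mid\bm Z)$.
\end{lemma}
\proof Order the $\bm A_n$ greedily, each time taking a remaining one of largest entropy given $\bm Z$ and those already taken. These $N$ conditional entropies sum to $H(\bm A\mid\bm Z)$. They are nonincreasing, because conditioning cannot increase entropy. Take the first $T$.\hfill\QED

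\medskip
Consider any correct and private scheme, and fix $(\theta,S)$. Number the messages so that $S=[M]$ and $\theta=M+1$. For $j\in[M+1:K]$, let $H_j$ denote entropy conditioned on the event $\{\bm\Theta=j,\ \bm S=[M]\}$, and put
\[
h_j=H_j(\bm A\mid\bm Q,\bm W_{[j-1]}).
\]
On this event, $\bm W_j$ is independent of $(\bm Q,\bm W_{[j-1]})$ by \eqref{eq:query}. The event has a fixed positive probability, so \eqref{eq:correct} gives $H_j(\bm W_j\mid\bm A,\bm Q,\bm W_{[j-1]})=o(L)$. By the chain rule,
\begin{equation}
h_j=L+H_j(\bm A\mid\bm Q,\bm W_{[j]})-o(L).\label{eq:step}
\end{equation}
For $j<K$, use Lemma~\ref{lem:han} to choose $\cT$ with $H_{j+1}(\bm A_\cT\mid\bm Q,\bm W_{[j]})\ge\frac TNh_{j+1}$. Then
\begin{align}
H_j(\bm A\mid\bm Q,\bm W_{[j]})&\ge H_j(\bm A_\cT\mid\bm Q,\bm W_{[j]})\notag\\
&=H_j(\bm A_\cT\mid\bm Q_\cT,\bm W_{[j]})\label{eq:drop}\\
&=H_{j+1}(\bm A_\cT\mid\bm Q_\cT,\bm W_{[j]})\label{eq:swap}\\
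&\ge H_{j+1}(\bm A_\cT\mid\bm Q,\bm W_{[j]})\ \ge\ \tfrac TN\,h_{j+1}.\notag
\end{align}
Here \eqref{eq:drop} holds because $\bm A_\cT$ is a function of $(\bm Q_\cT,\bm W_{[j]})$ and $\bm W_{[j+1:K]}$, and the latter is independent of $(\bm Q,\bm W_{[j]})$ by \eqref{eq:query}. Equality \eqref{eq:swap} follows from \eqref{eq:privacy}.

Together with \eqref{eq:step}, this gives $h_j\ge L+\frac TNh_{j+1}-o(L)$ for $j<K$, and $h_K\ge L-o(L)$. Consequently
\begin{equation}
H(\bm A\mid\bm Q,\bm W_S,\bm\Theta=\theta,\bm S=S)=h_{M+1}\ge L\sum_{i=0}^{K-M-1}\left(\frac TN\right)^i-o(L).
\end{equation}
This holds for each of the finitely many pairs $(\theta,S)$. Averaging over them and using $D\ge H(\bm A\mid\bm Q)\ge H(\bm A\mid\bm Q,\bm W_{\bm S},\bm\Theta,\bm S)$ shows that the rate is at most \eqref{eq:capacity}. Theorem~\ref{thm:main} follows.\hfill\QED

\section{Conclusion}\label{sec:conclusion}
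The capacity of TPIR-PSI, and with it the capacity of TPIR, can be achieved with one grid and one projection. The balance between desired and undesired symbols, which earlier schemes arrange type by type, is automatic here because the grid looks the same in every direction. We have aimed at a short proof and have not tried to minimize the message length or the field size; for these, see \cite{ZX,XZ,EH}. The symmetric variant of the problem, also solved in \cite{CWJ}, is a separate result that we have not revisited. It would be interesting to see whether the grid also simplifies retrieval of several messages or retrieval from coded storage.

\end{document}
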